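\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hM}{\hat M}

\title{Birkhoff's theorem and stable fluctuations\\ for the frontier of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
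We prove that the ergodic theorem for the recentred maximum of branching Brownian motion holds for every function that is integrable against the limiting random Gumbel law. This removes the continuity and growth hypotheses from a theorem of Flath, and it is optimal. We then find the exact rate of convergence: at time $T$, the empirical distribution function fluctuates on the scale $T^{-1/3}$, with an explicit $3/2$-stable limit. We also determine the running minimum of the recentred maximum, almost surely, up to an error $o(1)$.
\end{abstract}

\section{Introduction and results}

In binary branching Brownian motion (BBM), particles move as independent standard Brownian motions and split into two at rate one. We start from one particle at the origin. Let $\cN_t$ be the population at time $t$, let $X_u(s)$ be the position at time $s\le t$ of the ancestor of $u\in\cN_t$, and let $(\cF_t)$ be the natural filtration. Set
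\[
M_t=\max_{u\in\cN_t}X_u(t),\qquad \ell_t=\tfrac{3}{2\sqrt2}\log t,\qquad m_t=\sqrt2t-\ell_t,\qquad \hM_t=M_t-m_t .
\]
With $V_u(t)=\sqrt2t-X_u(t)$, the additive and derivative martingales are
\[
W_t=\sum_{u\in\cN_t}e^{-\sqrt2V_u(t)},\qquad Z_t=\sum_{u\in\cN_t}V_u(t)e^{-\sqrt2V_u(t)} .
\]
The convergence in law of $\hM_t$ is due to Bramson \cite{Bramson}. Lalley and Sellke \cite{LS} proved that $W_t\to0$ and $Z_t\to Z_\infty\in(0,\infty)$ almost surely, and that for some constant $C_\star>0$,
\begin{equation}\label{eq:LS}
\P(\hM_t\le x)\to\E\big[e^{-\Lambda(x)}\big],\qquad\text{where }\Lambda(x):=C_\star Z_\infty e^{-\sqrt2x}.
\end{equation}
Let $\mu$ be the random Gumbel law with distribution function $e^{-\Lambda}$, and let
\[
\mu_T=\frac1T\int_1^T\delta_{\hM_t}\,dt,\qquad F_T(x)=\mu_T((-\infty,x]).
\]
We integrate from time $1$ because $m_t$ is singular at $0$. The next statement was conjectured in \cite{LS}. It is due to Arguin, Bovier and Kistler \cite{ABK}, and Flath \cite{Flath} gave a simpler proof that repairs a gap in theirs.

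\begin{theorem}[\cite{ABK,Flath}]\label{thm:ABK}
For every $x\in\R$, $F_T(x)\to e^{-\Lambda(x)}$ almost surely.
\end{theorem}

Theorem~1.2 of \cite{Flath} asserts that $\int f\,d\mu_T\to\int f\,d\mu$ if $f$ is almost everywhere continuous, is $O(e^{\alpha x})$ on $[0,\infty)$, and is $O(\exp(e^{-\beta x}))$ on $(-\infty,0]$, with $\alpha,\beta<\sqrt2$. Our first result needs none of these hypotheses. Birkhoff's theorem holds in full, although $\hM$ is not stationary.

\begin{theorem}[Birkhoff's theorem for the frontier]\label{thm:birkhoff}
For every Borel function $f:\R\to[0,\infty]$, almost surely,
\begin{equation}\label{eq:birkhoff}
\lim_{T\to\infty}\frac1T\int_1^Tf(M_t-m_t)\,dt=\int f\,d\mu\in[0,\infty].
\end{equation}
Hence, for Borel $f:\R\to\R$, \eqref{eq:birkhoff} holds almost surely on the event $\{f\in L^1(\mu)\}$. Moreover, $\mu_T\to\mu$ in total variation almost surely.
\end{theorem}

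This covers both critical exponents. For $f(x)=e^{\sqrt2x}(1+|x|)^{-\gamma}$, the limit is finite exactly when $\gamma>1$. For $f(x)=\exp(ce^{-\sqrt2x})$, it equals $C_\star Z_\infty/(C_\star Z_\infty-c)$ on $\{C_\star Z_\infty>c\}$ and is infinite otherwise.

The second result gives the exact rate in Theorem~\ref{thm:ABK}. Let $\mathcal S$ be independent of the BBM, with the centred, spectrally positive $3/2$-stable law given by $\E[e^{-\lambda\mathcal S}]=\exp(\lambda^{3/2})$ for $\lambda\ge0$.

\begin{theorem}[Stable fluctuations]\label{thm:stable}
In the sense of finite-dimensional distributions, and jointly with $Z_\infty$,
\[
\Big(T^{1/3}\big(e^{-\Lambda(x)}-F_T(x)\big)\Big)_{x\in\R}
\xrightarrow[T\to\infty]{d}
\Big(\Gamma(\tfrac13)\,\Lambda(x)^{2/3}e^{-\Lambda(x)}\,\mathcal S\Big)_{x\in\R}.
\]
\end{theorem}

To treat the left tail in Theorem~\ref{thm:birkhoff}, we need to know how far the frontier can lag behind $m_t$.

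\begin{theorem}[Lower envelope]\label{thm:envelope}
Almost surely,
\[
\lim_{T\to\infty}\Big(\min_{1\le t\le T}\hM_t+\frac{\log\log T}{\sqrt2}\Big)=\frac{\log(C_\star Z_\infty)}{\sqrt2}.
\]
\end{theorem}

As in \cite{ABK,Flath}, we condition on the population at an intermediate time. We then stop each particle when it first reaches the curve $m_t+x$. The number of stopped particles has a small variance. Given these particles, the times that their families spend above the curve are independent, with tail index $3/2$. This decomposition takes the place of path localisation. Irregular functions are handled through the local times of $\hM$.

Sections~\ref{sec:env}--\ref{sec:stable} derive the three theorems from lemmas that are proved in Section~\ref{sec:lemmas}. The known results that we use are listed in Section~\ref{sec:tools}, and Section~\ref{sec:disc} compares our results with earlier work.

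\section{Proof of Theorem~\ref{thm:envelope}}\label{sec:env}

The estimates of this section serve all three theorems. Let $\D=\{2,4,8,\dots\}$. For large $T$, let $R$ be the largest element of $\D$ not exceeding $T^{3/4}$, and let $J=[4R,T]$. We write $\bP$ and $\bE$ for probability and expectation given $\cF_R$, and $V_u=V_u(R)$ for $u\in\cN_R$. Put $\Lambda_R(x)=C_\star Z_Re^{-\sqrt2x}$ and
\[
\psi_t(r,y)=y\,(1-r/t)^{-3/2}e^{-y^2/(2(t-r))},\qquad
Z_{R,t}=\sum_{u\in\cN_R}\psi_t(R,V_u)e^{-\sqrt2V_u}.
\]
Fix $K>1$, and let $G_T\in\cF_R$ be the event on which
\[
K^{-1}\le Z_R\le K,\quad \min_uV_u\ge0,\quad W_R\le R^{-1/2}\log^2T,\quad \sum_uV_u^3e^{-\sqrt2V_u}\le R\log^2T .
\]

\begin{lemma}\label{lem:good}
Almost surely on $\{K^{-1}<Z_\infty<K\}$, for all large $T$, the event $G_T$ holds and $|Z_R-Z_\infty|\le R^{-1/2}\log^4T$. Moreover, $T^{-2/3}\int_J|Z_{R,t}-Z_R|\,dt\to0$ in probability.
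\end{lemma}

\noindent\textbf{Conventions.} All estimates under $\bP$ are made on $G_T$, for large $T$. The Borel--Cantelli lemma is applied along $\D$ to events intersected with $G_T$, and then $K\to\infty$. The notation $\lesssim$ hides a deterministic constant, which may depend on $K$ and on other fixed parameters. The notations $\lessapprox$ and $\tilde O$ hide, in addition, a fixed power of $\log T$. Thus $W_R\lessapprox T^{-3/8}$. A level $x$ is \emph{admissible} if $e^{-\sqrt2x}\le\log^2T$ and $x\le2\log T$. The bounds in the next three lemmas are uniform over admissible levels, which may be chosen $\cF_R$-measurably.

\medskip
For $u\in\cN_R$, let $I_u(t)$ be the indicator that $u$ has a descendant strictly above $m_t+x$ at time $t$. These processes are independent under $\bP$. Set
\[
a_u(t)=\bE I_u(t),\qquad \Pi(t)=\bP(\hM_t\le x)=\prod_u(1-a_u(t)).
\]

\begin{lemma}[One-time estimates]\label{lem:one}
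For $t\in[4R,2T]$,
\[
\sum_ua_u(t)\lesssim e^{-\sqrt2x},\qquad \max_ua_u(t)\lessapprox T^{-3/8},\qquad
\log\Pi(t)=-C_\star Z_{R,t}e^{-\sqrt2x}+\tilde O(T^{-3/8}).
\]
For $t\in[T/2,T]$, we have $\Pi(t)=e^{-\Lambda_R(x)}(1+\tilde O(T^{-1/4}))$.
\end{lemma}

Stop each line of descent at the first time $t\in[R,T]$, if any, at which its position is at least $m_t+x$. The stopped particles form the \emph{first-passage line} $\cL$ at level $x$. Let $\sigma_v$ be the time at which $v\in\cL$ is stopped, and let $\cF_\cL\supset\cF_R$ be generated by the stopped process up to time $T$. Let $\cL_u$ be the part of $\cL$ descending from $u\in\cN_R$, and $N_u=\#\cL_u$. For $v\in\cL$, define $I_v(t)$ as above when $t\ge\sigma_v$, and as $0$ before. Then
\[
I_u(t)=\max_{v\in\cL_u}I_v(t),\qquad t\in[R,T],
\]
where an empty maximum is $0$. If $N_u\ge2$, then $\sigma_v>R$ for all $v\in\cL_u$. Throughout, we write
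\[
g(s)=(1+s)^{-3/2}\log(2+s),\qquad q=10/9 .
\]

\begin{lemma}[The first-passage line]\label{lem:line}\leavevmode
\begin{itemize}
\item[(a)] If $R<\sigma_v\le t\le T$, then
\[
\bE[I_v(t)\mid\cF_\cL]\lesssim g(t-\sigma_v)+\sigma_v^{-3/2}\log T,\qquad
\bE\Big[\Big(\int_R^TI_v\Big)^q\,\Big|\,\cF_\cL\Big]\lesssim1 .
\]
\item[(b)] We have $\sum_u\bE N_u^2\lesssim Te^{-\sqrt2x}$, and
\[
\bE\sum_{v\in\cL}\sigma_v^{-3/2}\lessapprox T^{-3/8}e^{-\sqrt2x},\qquad
\bE\sum_{v:\sigma_v=R}\int_JI_v\lessapprox T^{5/8}e^{-\sqrt2x}.
\]
\item[(c)] For fixed $x$ and $\alpha\in(0,1]$, $T^{-1}\#\{v\in\cL:\sigma_v\le\alpha T\}\to\alpha Z_\infty e^{-\sqrt2x}/\sqrt{2\pi}$ in probability.
\end{itemize}
\end{lemma}

To measure correlations in time, define
\[
\xi_u(t)=\frac{a_u(t)-I_u(t)}{1-a_u(t)},\qquad \theta(s,t)=\sum_u\big|\bE[\xi_u(s)\xi_u(t)]\big| .
\]
The $\xi_u$ are independent and centred under $\bP$, and
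\begin{equation}\label{eq:product}
\one\{\hM_t\le x\}=\Pi(t)\prod_u(1+\xi_u(t)).
\end{equation}

\begin{lemma}[Two-time estimates]\label{lem:two}
On $J^2$ we have $\theta\lesssim e^{-\sqrt2x}$, and $\iint_{J^2}(\theta\wedge1)^2\lessapprox T^{5/4}$. For fixed $\delta\in(0,3/8)$, the set $\{(s,t)\in J^2:\theta(s,t)>T^{-\delta}\}$ has area $\tilde O(T^{1+2\delta})$.
\end{lemma}

We apply these lemmas to $O_T(x):=\int_{T/2}^T\one\{\hM_t\le x\}\,dt$. The Gumbel approximation turns out to hold almost down to the lowest level visited.

\begin{proposition}\label{prop:occ}
Let $\varepsilon\in(0,1/2)$. The following hold almost surely as $T\to\infty$ in $\D$.
\begin{itemize}
\item[(i)] For each fixed $x$, $O_T(x)=\frac T2e^{-\Lambda(x)}+O(T^{7/8})$.
\item[(ii)] $O_T(x)\sim\frac T2e^{-\Lambda(x)}$, uniformly over all $x$ with $\Lambda(x)\le(1-\varepsilon)\log T$.
\item[(iii)] Eventually, $\Lambda(\hM_t)\le(1+\varepsilon)\log T$ for all $t\in[T/2,T]$.
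\item[(iv)] Eventually, $O_T(x)\le Te^{-(1-2\varepsilon)\Lambda(x)}$ for all $x\in\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma\in(0,1)$, and let $x$ be admissible with $P:=e^{-\Lambda_R(x)}\ge T^{\gamma-1}$. By \eqref{eq:product},
\[
\bP(\hM_s\le x,\ \hM_t\le x)\le\Pi(s)\Pi(t)e^{\theta(s,t)}.
\]
We use this bound where $\theta\le T^{-\gamma/3}$, and the bound $\Pi(s)$ elsewhere. By Lemmas~\ref{lem:one} and~\ref{lem:two}, the $\bP$-variance of $O_T(x)$ is
\[
\lessapprox T^{2-\gamma/3}P^2+T^{1+2\gamma/3}P\le2T^{-\gamma/3}(TP)^2 .
\]
Its mean is $\frac12TP(1+\tilde O(T^{-1/4}))$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\bP\Big(\Big|\frac{2O_T(x)}{TP}-1\Big|>T^{-\gamma/7}\Big)\lessapprox T^{-\gamma/21}.
\end{equation}
By Lemma~\ref{lem:good}, eventually $|\Lambda_R-\Lambda|\lessapprox T^{-3/8}$ at all admissible levels. Taking $\gamma=7/8$ proves (i). For (ii), take $\gamma=\varepsilon/2$, and apply \eqref{eq:cheb} at the levels where $\Lambda_R(x)=j/\log T$, for integers $1\le j\le(1-\varepsilon/2)\log^2T$. A union bound and the monotonicity of $O_T\le T/2$ give the claim.

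For (iii), let $\gamma>0$ be small and define $x$ by $\Lambda_R(x)=(1+\gamma)\log T$. Consider the grid of mesh $\log^{-2}T$ in $[T/2,T]$ that starts at $T/2$. By Lemma~\ref{lem:one}, the $\bP$-probability that $\hM\le x$ at some grid point is $\tilde O(T^{-\gamma})$. Following one line of descent of the leading particle, we see that $\hM$ drops by more than $\gamma$ below its value at a given grid point, before the next one, with probability at most $2\exp(-\gamma^2\log^2T/8)$. So eventually $\hM>x-\gamma$ on $[T/2,T]$. This proves (iii) if $(1+\gamma)e^{\sqrt2\gamma}<1+\varepsilon$.

Part (iv) follows from (ii) if $\Lambda(x)\le(1-\varepsilon)\log T$, and from (iii) if $\Lambda(x)>(1+\varepsilon)\log T$. In between, (ii) and monotonicity give $O_T(x)\le T^\varepsilon\le Te^{-(1-2\varepsilon)\Lambda(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
By (ii) and (iii), $\max_{[T/2,T]}\Lambda(\hM_t)\sim\log T$ along $\D$. Hence $\max_{[1,T]}\Lambda(\hM_t)\sim\log T$ along the reals. Take logarithms.
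\end{proof}

\section{Proof of Theorem~\ref{thm:birkhoff}}\label{sec:birk}

Applying Tanaka's formula between successive branching times gives $M=\beta+\Xi$, where $\beta$ is a Brownian motion and $\Xi$ is continuous and nondecreasing. So $\hM$ is a continuous semimartingale on $[1,\infty)$. Let $L_{s,t}(a)$ be its local time at $a$ during $[s,t]$. As a function of $a$, it is bounded with compact support, and
\[
\int_s^tf(\hM_r)\,dr=\int f(a)L_{s,t}(a)\,da
\]
for all Borel $f\ge0$; see \cite[Chapter~VI]{RY}. Because $\Xi$ is monotone, local times are controlled by occupation times.

\begin{lemma}\label{lem:loc}
Fix $\varepsilon\in(0,1]$ and put $c_\varepsilon=5+1/\varepsilon$. For $1\le s<t\le\infty$, let
\[
\eta_{s,t}(a)=\sup_{s\le r<t}\Big(L_{s,r}(a)-c_\varepsilon\int_s^r\one\{a<\hM_{r'}\le a+\varepsilon\}\,dr'\Big)\ge0 .
\]
Then $\eta_{s,t}(a)=0$ unless $\hM$ visits $a$ during $[s,t]$. For $1\le k\le2$ and an absolute constant $C$,
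\[
\E[\eta_{s,t}(a)^k\mid\cF_s]\le C\,\P(\hM\text{ visits $a$ during }[s,t]\mid\cF_s).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:birkhoff}]
\textbf{Total variation.} The density of $\mu_T$ satisfies
\begin{equation}\label{eq:density}
T^{-1}L_{1,T}(a)\le c_\varepsilon\,\mu_T((a,a+\varepsilon])+T^{-1}\eta_{1,\infty}(a).
\end{equation}
Since $\E\eta_{1,\infty}(a)\le C$, the function $\eta_{1,\infty}$ is almost surely locally integrable. By Theorem~\ref{thm:ABK}, $\mu_T\to\mu$ weakly almost surely. Writing $\mu'$ for the density of $\mu$, we get
\[
\limsup_{T\to\infty}\int\big(T^{-1}L_{1,T}-\mu'\big)_+\le\int_{-k}^k\big(c_\varepsilon\mu((a,a+\varepsilon])-\mu'(a)\big)_+da+\mu([-k,k]^c).
\]
Let $\varepsilon\to0$ and then $k\to\infty$, along sequences. The right-hand side tends to $0$. As $\mu_T(\R)\to1$, we have convergence in total variation. This proves \eqref{eq:birkhoff} for bounded $f$. By monotone convergence, it also gives $\liminf\int f\,d\mu_T\ge\int f\,d\mu$ for all $f\ge0$.

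\medskip\noindent\textbf{Reduction to the tails.} For $z>0$, put $\omega_z(a)=\exp(-C_\star ze^{-\sqrt2a})$. Let $z_c\in[0,\infty]$ be the infimum of those $z$ for which
\begin{equation}\label{eq:integrable}
\int f(a)\,e^{-\sqrt2a}\,\omega_z(a)\,da<\infty .
\end{equation}
On $\{Z_\infty<z_c\}$ we have $\int f\,d\mu=\infty$, and we are done. The law of $Z_\infty$ has no atoms (Section~\ref{sec:tools}). It is therefore enough to fix a rational $z$ satisfying \eqref{eq:integrable} and to work on $\{Z_\infty>z\}$. In particular, $f$ is now locally integrable.

For $0\le\varphi\in L^1(da)$, \eqref{eq:density} with $\varepsilon=1$ gives $\limsup\int\varphi\,d\mu_T\le6\int\varphi(a)\,da$ almost surely. Take $\varphi=(f-n)_+\one_{[-k,k]}$ and let $n\to\infty$. This proves \eqref{eq:birkhoff} for $f\one_{[-k,k]}$.

From now on $T\in\D$, and we abbreviate $L_T=L_{T/2,T}$ and $\eta_T=\eta_{T/2,T}$. For locally integrable $\varphi\ge0$, put
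\[
\mathcal A(\varphi)=\limsup_{T\in\D}\frac1T\int\varphi(a)L_T(a)\,da .
\]
Summing over dyadic intervals shows that the upper limit of $\int\varphi\,d\mu_t$, over all real $t\to\infty$, is at most $4\mathcal A(\varphi)$. It remains to prove that $\mathcal A(f\one_{(-\infty,-k)})$ and $\mathcal A(f\one_{(k,\infty)})$ tend to $0$ as $k\to\infty$.

\medskip\noindent\textbf{Left tail.} We may fix $\varepsilon\in(0,1/2)$ and work on $\{(1-2\varepsilon)e^{-\sqrt2\varepsilon}Z_\infty>z\}$, since these events exhaust $\{Z_\infty>z\}$. For large $T$, Proposition~\ref{prop:occ}(iv) gives $O_T(a+\varepsilon)\le T\omega_z(a)$ for all $a$. By part (iii), every $a$ visited during $[T/2,T]$ satisfies $\omega_z(a)\ge T^{\varepsilon-1}$. Lemma~\ref{lem:loc} then yields
\[
T^{-1}L_T(a)\le\omega_z(a)\big(c_\varepsilon+T^{-\varepsilon}\eta_T(a)\big).
\]
By \eqref{eq:integrable}, the series $\sum_{T\in\D}T^{-\varepsilon}\int_{-\infty}^0f\omega_z\eta_T$ has finite mean. Hence
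\[
\mathcal A(f\one_{(-\infty,-k)})\le c_\varepsilon\int_{-\infty}^{-k}f\omega_z\xrightarrow[k\to\infty]{}0 .
\]

\medskip\noindent\textbf{Right tail.} The measure $\nu(da)=f(a)e^{-\sqrt2a}da$ on $[0,\infty)$ is finite. Put $\nu_j=\nu([j,j+1))$ and $\lambda_T(a)=Te^{-\sqrt2a}$, so that
\[
\frac1T\int_k^\infty fL_T=\int_k^\infty\frac{L_T}{\lambda_T}\,d\nu .
\]
Let $M_T^*=\max_{[T/2,T]}\hM$ and $j_T=\lfloor2\log T\rfloor$. Since $W_t\to0$, eventually $\hM_t\le\ell_t$, and so $M_T^*<j_T$. Only the levels $a\in[0,j_T]$ matter, and these are admissible.

Once $\hM$ is at or above $a$, it is above $a$ with probability at least $\P(\beta_1>\sqrt2)$ at each instant of the next unit of time. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:hit}
\bP(M_T^*\ge a)\lesssim\int_{T/2}^{T+1}\bP(\hM_t>a)\,dt\lesssim\lambda_T(a).
\end{equation}
Take the first-passage line at level $a$, and $\varepsilon=1$ in Lemma~\ref{lem:loc}. Then $L_T(a)\le Y_T(a)+Y_T'(a)$, where
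\[
Y_T(a)=\eta_T(a)+6\sum_{v:\sigma_v>R}\int_{T/2}^TI_v,\qquad
Y_T'(a)=6\sum_{v:\sigma_v=R}\int_{T/2}^TI_v .
\]
By Lemma~\ref{lem:line}(b), $\bE Y_T'(a)\lessapprox T^{-3/8}\lambda_T(a)$. So $\int_0^{j_T}(Y_T'/\lambda_T)\,d\nu\to0$ almost surely.

Group the sum in $Y_T(a)$ according to the ancestor $u\in\cN_R$. The groups are independent under $\bP$. By Lemma~\ref{lem:line}(a) and Minkowski's inequality, their first and $q$-th moments are $\lesssim\bE N_u^2$. The von Bahr--Esseen inequality, Lemmas~\ref{lem:line}(b) and~\ref{lem:loc}, and \eqref{eq:hit} give
\[
\bE Y_T(a)\le C_1\lambda_T(a),\qquad \bE|Y_T(a)-\bE Y_T(a)|^q\lesssim\lambda_T(a),
\]
where $C_1$ depends only on $K$. For integers $0\le j<j_T$, set
\[
\Delta_{T,j}=\int_j^{j+1}\Big(\frac{Y_T(a)}{\lambda_T(a)}-C_1\Big)_+\nu(da).
\]
By Minkowski's inequality,
\begin{equation}\label{eq:Delta}
\bE\Delta_{T,j}^q\lesssim\nu_j^q\,\lambda_T(j)^{1-q}.
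\end{equation}

We claim that $\sum_j\Delta_{T,j}\to0$ almost surely. Fix $\delta>0$, and suppose that $M_T^*<j_T$ and $\sum_j\Delta_{T,j}>2\delta$. We have $\Delta_{T,j}=0$ for $j>M_T^*$. So there are integers $i,j\ge0$ with $i+j=\lfloor M_T^*\rfloor$ and $\Delta_{T,j}>\delta(i+1)^{-2}$. For given $i$ and $j$, by \eqref{eq:hit} and \eqref{eq:Delta}, this has $\bP$-probability
\[
\lesssim\min\Big\{e^{-\sqrt2i}\lambda_T(j),\ \big(\delta^{-1}(i+1)^2\nu_j\big)^q\lambda_T(j)^{1-q}\Big\}.
\]
The sequence $(\lambda_T(j))_{T\in\D}$ is geometric with ratio $2$. Splitting the sum where the two terms cross, we find
\[
\sum_{T\in\D}\min\{A\lambda_T(j),\,B^q\lambda_T(j)^{1-q}\}\lesssim A^{1-1/q}B\qquad(A,B\ge0).
\]
The sum of our probabilities over $T$, $i$ and $j$ is therefore
\[
\lesssim\delta^{-1}\sum_j\nu_j\sum_i(i+1)^2e^{-\sqrt2(1-1/q)i}<\infty ,
\]
which proves the claim. It follows that $\mathcal A(f\one_{(k,\infty)})\le C_1\nu((k,\infty))\to0$.
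\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

The fluctuations come from the few stopped particles whose families stay at the front for a time of order $T^{2/3}$. Such a long stay is governed by the derivative martingale of the family. Define
\[
\tau(h)=\int_0^\infty\one\{M_s>\sqrt2s+h\}\,ds,\qquad
\Theta=\Gamma(\tfrac13)(C_\star Z_\infty)^{2/3},\qquad c(h)=e^{-2\sqrt2h/3}.
\]
By the tail estimate \eqref{eq:Ztail} below,
\begin{equation}\label{eq:Theta}
\P(\Theta>y)\sim\kappa y^{-3/2},\qquad \kappa=C_\star\Gamma(\tfrac13)^{3/2}/\sqrt2 .
\end{equation}

\begin{lemma}\label{lem:cluster}
For every $h\in\R$, $\P(|\tau(h)-c(h)\Theta|>y)=o(y^{-3/2})$ as $y\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $x_0$ be the smallest of the finitely many levels considered, let $x$ be any one of them, and put $h=x-x_0$. We call a term \emph{negligible} if it is $o(T^{2/3})$ in probability, and we write $\approx$ for equality up to a negligible term.

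\medskip\noindent\textbf{The conditional mean.} Summing Proposition~\ref{prop:occ}(i) over dyadic intervals gives
\[
\int_1^{4R}\big(e^{-\Lambda(x)}-\one\{\hM_t\le x\}\big)dt=O(R^{7/8})=O(T^{21/32}),
\]
which is negligible. By Lemmas~\ref{lem:good} and~\ref{lem:one},
\begin{equation}\label{eq:mean}
T\big|e^{-\Lambda(x)}-e^{-\Lambda_R(x)}\big|+\int_J\big|\Pi(t)-e^{-\Lambda_R(x)}\big|\,dt\approx0 .
\end{equation}
Hence $T(e^{-\Lambda(x)}-F_T(x))\approx\int_J(\Pi(t)-\one\{\hM_t\le x\})\,dt$.

\medskip\noindent\textbf{Linearisation.} Expand \eqref{eq:product} as
\[
\one\{\hM_t\le x\}=\Pi(t)+\Pi(t)\sum_u\xi_u(t)+\rho(t),\qquad
\rho(t)=\Pi(t)\sum_{U\subset\cN_R,\,\#U\ge2}\ \prod_{u\in U}\xi_u(t).
\]
Products over different sets $U$ are orthogonal. Since $\theta$ is bounded for fixed $x$,
\[
|\bE[\rho(s)\rho(t)]|\le e^{\theta(s,t)}-1-\theta(s,t)\lesssim(\theta(s,t)\wedge1)^2 .
\]
By Lemma~\ref{lem:two}, $\bE(\int_J\rho)^2\lessapprox T^{5/4}$, so $\int_J\rho$ is negligible. In the linear term we replace $\Pi(t)/(1-a_u(t))$ by $e^{-\Lambda_R(x)}$. As $\sum_u\bE|I_u-a_u|\le2\sum_ua_u\lesssim1$, the error in $L^1(\bP)$ is
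\[
\lesssim\int_J\Big(\big|\Pi(t)-e^{-\Lambda_R(x)}\big|+\max_ua_u(t)\Big)dt .
\]
This is negligible by \eqref{eq:mean} and Lemma~\ref{lem:one}. With $U_u=\int_JI_u$, we obtain
\begin{equation}\label{eq:linear}
T\big(e^{-\Lambda(x)}-F_T(x)\big)\approx e^{-\Lambda_R(x)}\sum_u(U_u-\bE U_u).
\end{equation}

\medskip\noindent\textbf{Passing to the line.} Let $\cL$ be the first-passage line at level $x_0$, while the indicators $I_v$ still refer to level $x$. They are smaller than those at level $x_0$, so Lemma~\ref{lem:line} applies to them. Put $\tau_v=\int_JI_v$ and $S_u=\sum_{v\in\cL_u}\tau_v$. Since $\max_{v\in\cL_u}\tau_v\le U_u\le S_u$,
\[
(S_u-U_u)^2\le S_u\Big(S_u-\max_{v\in\cL_u}\tau_v\Big)\le\sum_{v\ne v'\in\cL_u}\tau_v\tau_{v'} .
\]
The $\tau_v$ are independent given $\cF_\cL$, so $\sum_u\bE(S_u-U_u)^2\lesssim\sum_u\bE N_u^2\lesssim T$. We may therefore replace $U_u$ by $S_u$ in \eqref{eq:linear}.

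Let $s_*=T^{7/10}$. Put $\tau_v'=\int_{J\cap[\sigma_v,\sigma_v+s_*]}I_v$ if $\sigma_v>R$, and $\tau_v'=0$ otherwise. By Lemma~\ref{lem:line}(a) and (b),
\[
\bE\sum_v(\tau_v-\tau_v')\lessapprox Ts_*^{-1/2}+T^{5/8}\lesssim T^{13/20}.
\]
Also, $\sum_v\bE[\tau_v'\mid\cF_\cL]$ is a sum over $u$ of independent terms of size $O(N_u)$, so its $\bP$-variance is $O(T)$. Thus
\begin{equation}\label{eq:online}
\sum_u(U_u-\bE U_u)\approx\sum_{v\in\cL}\big(\tau_v'-\bE[\tau_v'\mid\cF_\cL]\big).
\end{equation}

\medskip\noindent\textbf{Reduction to an i.i.d.\ sum.} Given $\cF_\cL$, the particles of $\cL$ start independent BBMs. Let $M^v$, $\tau^v(\cdot)$ and $\Theta_v$ be the corresponding copies of $M$, $\tau(\cdot)$ and $\Theta$. If $\sigma_v>R$, then
\[
I_v(\sigma_v+s)=\one\{M_s^v>\sqrt2s+h-(\ell_{\sigma_v+s}-\ell_{\sigma_v})\},
\]
and $0\le\ell_{\sigma_v+s}-\ell_{\sigma_v}\lesssim s_*/R\to0$ for $s\le s_*$. So for each $\delta>0$ and large $T$, we have $\tau_v'\le\tau^v(h-\delta)$ for all $v$. Call $v$ \emph{interior} if $4R\le\sigma_v\le T-s_*$. For interior $v$, we also have
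\[
\tau_v'\ge\tau^v(h)-\int_{s_*}^\infty\one\{M_s^v>\sqrt2s\}\,ds .
\]
By \eqref{eq:wbound} below, the last integral has mean $\tilde O(T^{-7/20})=o(T^{-1/3})$.

Set $D_v=T^{-2/3}(\tau_v'-c(h)\Theta_v)$. These bounds, Lemma~\ref{lem:cluster} and \eqref{eq:Theta} show that
\[
T\,\bP(|D_v|>y\mid\cF_\cL)\lesssim y^{-3/2}\qquad\text{for all $v\in\cL$ and $y>0$.}
\]
Letting $\delta\to0$, they also show that for each $y$ the left-hand side tends to $0$, uniformly over interior $v$. By Lemma~\ref{lem:line}(c), in probability, $\#\cL=O(T)$ and only $o(T)$ particles are not interior. Dominated convergence gives
\[
\sum_v\bE\big[|D_v|\wedge D_v^2\mid\cF_\cL\big]\le\sum_v\int_0^\infty2(y\wedge1)\,\bP(|D_v|>y\mid\cF_\cL)\,dy\to0
\]
in probability. Splitting each $D_v$ according to whether $|D_v|\le1$, we deduce that $\sum_v(D_v-\bE[D_v\mid\cF_\cL])\to0$ in probability. With \eqref{eq:linear} and \eqref{eq:online},
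\begin{equation}\label{eq:iid}
T\big(e^{-\Lambda(x)}-F_T(x)\big)\approx e^{-\Lambda_R(x)}c(h)\sum_{v\in\cL}(\Theta_v-\E\Theta).
\end{equation}

\medskip\noindent\textbf{Conclusion.} The sum in \eqref{eq:iid} does not depend on $x$. By \eqref{eq:Theta}, as $\lambda\downarrow0$,
\[
\E[e^{-\lambda\Theta}-1+\lambda\Theta]=\lambda\int_0^\infty(1-e^{-\lambda y})\P(\Theta>y)\,dy\sim2\sqrt\pi\,\kappa\lambda^{3/2}.
\]
So a centred sum of $n$ independent copies of $\Theta$, divided by $(2\sqrt\pi\kappa n)^{2/3}$, converges in law to $\mathcal S$. We apply this given $\cF_\cL$. The variables $Z_R$ and $\#\cL$ are $\cF_\cL$-measurable, $Z_R\to Z_\infty$, and by Lemma~\ref{lem:line}(c),
\[
2\sqrt\pi\,\kappa\,\#\cL/T\to\Gamma(\tfrac13)^{3/2}\Lambda(x_0)\quad\text{in probability.}
\]
Since $c(h)\Lambda(x_0)^{2/3}=\Lambda(x)^{2/3}$, the theorem follows.
\end{proof}

\section{Brownian estimates and toolbox}\label{sec:tools}

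\noindent\textbf{Killed Brownian motion.} Let $B$ be a Brownian motion and $p_t$ the centred Gaussian density of variance $t$. Put $\bar p_t(z,y)=p_t(z-y)-p_t(z+y)$. For $z,y>0$, this is the transition density of $B$ killed at $0$, and
\begin{gather}
\bar p_t(z,y)\le\frac{2zy}{t}\,p_t(z-y),\qquad \int_0^\infty\bar p_t(z,y)\,dt=2(z\wedge y),\label{eq:killed}\\
\frac z{\sqrt t}\ge\int_0^\infty\bar p_t(z,y)\,dy=\sqrt{\frac2{\pi t}}\,\big(z+O(z^3/t)\big).\label{eq:survival}
\end{gather}

\medskip\noindent\textbf{Stopping lines.} Stop each particle when $(t,V_u(t))$ first enters a given closed set, and let $\sigma$ be the corresponding time for $B$. Given the stopped process, the stopped particles start independent BBMs \cite{Chauvin}. Write $\phi_v=\phi(\sigma_v,V_v(\sigma_v))$ for a Borel function $\phi$. If the process and $B$ start from $y$ at time $r$, the many-to-one and many-to-two formulas \cite{HR} read
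\begin{gather}
n(r,y):=\E_{r,y}\sum_v\phi_v=\E_{r,y}\big[e^{\sqrt2(B_\sigma-y)}\phi(\sigma,B_\sigma);\ \sigma<\infty\big],\label{eq:m1}\\
\E_{r,y}\sum_{v\ne v'}\phi_v\phi_{v'}=2\,\E_{r,y}\int_r^\sigma e^{\sqrt2(B_s-y)}n(s,B_s)^2\,ds .\label{eq:m2}
\end{gather}
They hold for $\phi\ge0$, and for signed $\phi$ if they are finite for $|\phi|$. For example, start from the origin and let $N(z)$ be the number of particles stopped at $V=-z$, where $z>0$. By \eqref{eq:killed},
\begin{equation}\label{eq:N}
\E N(z)=e^{-\sqrt2z},\qquad \E N(z)^2\le e^{-\sqrt2z}\Big(1+4\int_0^\infty ye^{-\sqrt2y}dy\Big)=3e^{-\sqrt2z}.
\end{equation}
In particular, $\mathcal B_z:=\{V_u(t)>-z\text{ for all }t\ge0,\ u\in\cN_t\}$ satisfies $\P(\mathcal B_z^c)\le e^{-\sqrt2z}$.

\medskip\noindent\textbf{The derivative martingale.} We have $Z_\infty=\sum_{u\in\cN_r}e^{-\sqrt2V_u(r)}Z_\infty^u$, where the $Z_\infty^u$ are i.i.d.\ copies of $Z_\infty$ given $\cF_r$. The same identity holds at the first branching time. The position at that time has a density, so the law of $Z_\infty$ has no atoms. By \cite{BBS} (see also \cite[Section~1.1]{MP}), in our normalisation,
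\begin{equation}\label{eq:Ztail}
\P(Z_\infty>z)\underset{z\to\infty}{\sim}\frac1{\sqrt2\,z},\qquad \E[Z_\infty;Z_\infty\le z]=\frac{\log z}{\sqrt2}+O(1)\quad(z\ge1).
\end{equation}
By \cite[Section~1.2]{MP}, for $t\ge2$ and $0<\delta\le1$,
\begin{equation}\label{eq:Zrate}
\P(|Z_\infty-Z_t|\ge\delta)\le C\,\frac{\log^2t}{\delta\sqrt t}.
\end{equation}

\medskip\noindent\textbf{Two inequalities.} Let $Y_1,\dots,Y_n$ be independent. If they are real and centred, then $\E|\sum Y_i|^q\le2\sum\E|Y_i|^q$ (von Bahr--Esseen \cite{vBE}). If $F$ is a function of all of them and $F_i$ is a function of all but $Y_i$, then $\operatorname{Var}F\le\sum\E(F-F_i)^2$ (Efron--Stein).

\medskip\noindent\textbf{The right tail of the maximum.} Let $w(t,z)=e^{\sqrt2z}\,\P(M_t>\sqrt2t+z)$. Since $\E W_t=1$, we have $w\le1\wedge e^{\sqrt2z}$. For $t\ge2$ and $y\in\R$, $\P(\hM_t>y)\le C(1+y_+)e^{-\sqrt2y}$; see \cite[Corollary~4.2]{Chataignier}. Hence, for all $t\ge0$ and $z\in\R$,
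\begin{equation}\label{eq:wbound}
w(t,z)\lesssim(1+t)^{-3/2}\big(1+(z+\ell_{1+t})_+\big)\lesssim(1+z_+)\,g(t).
\end{equation}
We also need the asymptotics of $w$ with an explicit error. Results of this kind go back to \cite{Bramson}; see also \cite{Brunet,Chataignier,NRR}. We include a short proof of the form that we use. Expressing the constant as an integral of the nonlinear term is in the spirit of \cite{BBD}.

\begin{lemma}\label{lem:kpp}
Uniformly in $t\ge2$ and $z\in\R$, $\ t^{3/2}w(t,z)=C_\star z_+e^{-z^2/(2t)}+O(\log t)$.
\end{lemma}

\begin{proof}
For $z\le0$, this is \eqref{eq:wbound}. Let $z>0$. The Fisher--KPP equation for the law of $M_t$ becomes
\[
\partial_tw=\tfrac12\partial_z^2w-S,\qquad S(t,z)=e^{-\sqrt2z}w(t,z)^2,\qquad w(0,z)=e^{\sqrt2z}\one\{z<0\}.
\]
By \eqref{eq:wbound} and $w\le e^{\sqrt2z}$,
\begin{equation}\label{eq:sink}
S(s,y)\lesssim(1+s)^{-3/2}e^{-|y+\ell_{1+s}|}.
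\end{equation}
Duhamel's formula gives
\[
w(t,z)-w(t,-z)=\int_\R\bar p_t(z,y)w(0,y)\,dy-\int_0^t\!\!\int_\R\bar p_{t-s}(z,y)S(s,y)\,dy\,ds .
\]
The term $w(t,-z)$ is $O(t^{-3/2}\log t)$. So is the contribution of $s\in[t/2,t]$, because there $S(s,y)\lesssim t^{-3/2}e^{-|y+\ell_t|}$, while $\int_0^\infty|\bar p_r(z,y)|\,dr\le2|y|$ by \eqref{eq:killed}.

For $s\le t/2$, we use $\|p_r'''\|_\infty\lesssim r^{-2}$ and $\partial_rp_r'=\frac12p_r'''$. Taylor's formula gives
\[
\bar p_{t-s}(z,y)=-2yp_t'(z)+O\big((|y|^3+s|y|)t^{-2}\big).
\]
By \eqref{eq:sink}, the error term integrates to $O(t^{-3/2}\log t)$. Since $|p_t'|\lesssim1/t$, extending the integral of the main term from $s\le t/2$ to all $s$ causes an error of the same order. Therefore
\[
w(t,z)=-2p_t'(z)\Big(\int y\,w(0,y)\,dy-\int_0^\infty\!\!\int y\,S(s,y)\,dy\,ds\Big)+O(t^{-3/2}\log t).
\]
This is the claim with some constant $c_\star$ in place of $C_\star$, and $c_\star\ge0$ because $w\ge0$. The proof of Lemma~\ref{lem:one} below, run with $c_\star$, shows together with Lemma~\ref{lem:good} that $\P(\hM_T\le0)\to\E[e^{-c_\star Z_\infty}]$. Comparison with \eqref{eq:LS} gives $c_\star=C_\star$.
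\end{proof}

\section{Proof of intermediate lemmas}\label{sec:lemmas}

For $r\le t/4$, the function $\psi_t(r,\cdot)$ is $2$-Lipschitz, and for $y\ge0$,
\begin{equation}\label{eq:psi}
0\le\psi_t(r,y)\le2y,\qquad |\psi_t(r,y)-y|\lesssim y(r+y^2)/t .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
It suffices to work on $\mathcal B_k$ for a fixed $k$. By \eqref{eq:m1} and \eqref{eq:killed}, for $j=0$ and $j=3$,
\[
\E\Big[\sum_u|V_u|^je^{-\sqrt2V_u};\ \mathcal B_k\Big]\le\E\big[|B_R|^j;\ \min_{[0,R]}B>-k\big]\lesssim R^{(j-1)/2}.
\]
The first assertion follows from Markov's inequality, \eqref{eq:Zrate} and Borel--Cantelli along $R\in\D$. Note that $W_R\le1$ forces $\min_uV_u\ge0$.

For the second assertion, let $t\in J$ and $\chi(r,y)=\psi_t(r,y+k)-(y+k)$. This function solves $\partial_r\chi+\frac12\partial_y^2\chi=0$, grows linearly in $y$, and vanishes at $y=-k$. Let $\Sigma_t$ be the sum of $\chi(R,V_u)e^{-\sqrt2V_u}$ over those $u\in\cN_R$ for which $V_u(\cdot)$ has stayed above $-k$. For this sum, \eqref{eq:m1} gives $n(r,y)=\chi(r,y)e^{-\sqrt2y}$. By \eqref{eq:m2},
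\[
\E\Sigma_t^2=E(R)+2\int_0^RE(r)\,dr,\qquad E(r):=\E\big[e^{-\sqrt2B_r}\chi(r,B_r)^2;\ \min_{[0,r]}B>-k\big].
\]
By \eqref{eq:psi} and \eqref{eq:killed}, $E(r)\lesssim t^{-2}(1+r)^{1/2}$. Hence $\E\int_J|\Sigma_t|\,dt\lesssim R^{3/4}\log T=o(T^{2/3})$. On $\mathcal B_k$ we have $|\Sigma_t-(Z_{R,t}-Z_R)|\le3kW_R$, and $TW_R=o(T^{2/3})$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
By the branching property,
\[
a_u(t)=e^{-\sqrt2(V_u+x)}\,t^{3/2}\,w(t-R,V_u+x-\ell_t).
\]
We have $V_u\ge0$ and $x-\ell_t=O(\log T)$, and $z\mapsto z_+e^{-z^2/(2s)}$ is $1$-Lipschitz. So Lemma~\ref{lem:kpp} gives
\[
a_u(t)=e^{-\sqrt2(V_u+x)}\big(C_\star\psi_t(R,V_u)+O(\log T)\big).
\]
Summing over $u$,
\[
\sum_ua_u(t)=e^{-\sqrt2x}\big(C_\star Z_{R,t}+\tilde O(T^{-3/8})\big),
\]
and $Z_{R,t}\le2K$. Since $e^{-\sqrt2V_u}\le W_R$, we also get $\max_ua_u(t)\lessapprox T^{-3/8}$. The formula for $\log\Pi(t)$ follows from $\log(1-a)=-a+O(a^2)$. Finally, \eqref{eq:psi} and the definition of $G_T$ give $|Z_{R,t}-Z_R|\lessapprox R/t$, which proves the last assertion.
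\end{proof}

The next two proofs share some notation. Let $b(t)=\ell_t-x$. This function is increasing, $|b|\le4\log T$ on $[R,2T]$, and $e^{\sqrt2b(t)}=t^{3/2}e^{-\sqrt2x}$. Put
\[
\bQ=\sum_{u\in\cN_R}e^{-\sqrt2V_u}\,\P_{R,V_u},\qquad \sigma=\inf\{t\ge R:B_t\le b(t)\},\qquad H(r)=\bQ(\sigma>r).
\]
Thus $\bQ$ is a measure of total mass $W_R$ on Brownian paths. By \eqref{eq:m1},
\begin{equation}\label{eq:Q}
\bE\sum_{v\in\cL}\phi(\sigma_v,V_v(\sigma_v))=\bQ\big[e^{\sqrt2B_\sigma}\phi(\sigma,B_\sigma);\ \sigma\le T\big].
\end{equation}
Here $e^{\sqrt2B_\sigma}\le\sigma^{3/2}e^{-\sqrt2x}$, with equality if $\sigma>R$. For $t\ge\sigma_v$ we have $V_v(\sigma_v)-b(t)\le0$, so \eqref{eq:wbound} gives
\begin{equation}\label{eq:Iv}
\bE[I_v(t)\mid\cF_\cL]\lesssim e^{\sqrt2(b(t)-V_v(\sigma_v))}\,g(t-\sigma_v).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
(a) If $\sigma_v>R$, the exponential in \eqref{eq:Iv} equals $(t/\sigma_v)^{3/2}\lesssim1+((t-\sigma_v)/\sigma_v)^{3/2}$. This gives the first bound. By Minkowski's inequality, the conditional $L^q$ norm of $\int_R^TI_v$ is
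\[
\lesssim\int_0^\infty g(s)^{9/10}ds+T\big(R^{-3/2}\log T\big)^{9/10}\lesssim1 .
\]

(b) The second bound is immediate from \eqref{eq:Q}. By \eqref{eq:Iv}, the third quantity is $\lesssim W_Re^{-\sqrt2x}\int_Jt^{3/2}g(t-R)\,dt\lessapprox T^{5/8}e^{-\sqrt2x}$. We turn to the first bound. By \eqref{eq:survival},
\begin{equation}\label{eq:H}
H(r)\le\frac{Z_R+4W_R\log T}{\sqrt{r-R}}\lesssim(r-R)^{-1/2}.
\end{equation}
Integrate by parts in \eqref{eq:Q} and use $R^{3/2}W_R\lessapprox R$. For $s\in[R,T]$, this gives
\begin{equation}\label{eq:count}
\bE\,\#\{v:\sigma_v\le s\}=e^{-\sqrt2x}\Big(\frac32\int_R^s\sqrt r\,H(r)\,dr-s^{3/2}H(s)+\tilde O(R)\Big).
\end{equation}
In particular, $\sum_u\bE N_u\lesssim Te^{-\sqrt2x}$.

Consider now a single particle at $b(r)+y$ at time $r\in[R,T]$, with $y>0$. Since $b$ is increasing, the same computation bounds its mean number of stopped descendants by
\[
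e^{-\sqrt2y}\Big(1+\frac32\,r^{-3/2}\int_r^T\frac{y\sqrt s}{\sqrt{s-r}}\,ds\Big)\lesssim(1+y)e^{-\sqrt2y},
\]
where we used $T\le R^{3/2}$. By \eqref{eq:m2},
\[
\sum_u\bE[N_u(N_u-1)]\lesssim e^{-\sqrt2x}\int_R^Tr^{3/2}\,\bQ\big[e^{-(B_r-b(r))};\ \sigma>r\big]\,dr .
\]
On $[s,2s]$ we have $b(s)\le b(r)\le b(s)+1$. Apply the Markov property at time $s$, and the Green function in \eqref{eq:killed} with killing at $b(s)$. The part of the integral over $[s,2s]$ is then $\lesssim s^{3/2}H(s)\int_0^\infty ye^{-y}dy$. We sum over $s=R,2R,4R,\dots$ up to $T$, using $H(R)\le W_R$ and \eqref{eq:H}. The total is $O(T)$, as required.

(c) Compare $b$ with the constant barriers $\pm4\log T$. By \eqref{eq:survival} and the definition of $G_T$,
\[
\sqrt r\,H(r)=\sqrt{2/\pi}\,Z_R+o(1),
\]
uniformly in $r\in[\delta T,T]$, for each $\delta>0$. By \eqref{eq:H} and \eqref{eq:count}, the $\bP$-mean of $\#\{v:\sigma_v\le\alpha T\}$ is
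\[
\big(\tfrac32-1\big)\,\alpha T\sqrt{2/\pi}\,Z_Re^{-\sqrt2x}+o(T).
\]
Its $\bP$-variance is $O(T)$ by (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $s\le t$ be in $J$. Since $\max_ua_u\to0$,
\[
\theta(s,t)\le2\sum_ua_u(s)a_u(t)+2\sum_u\bE[I_u(s)I_u(t)].
\]
By Lemma~\ref{lem:one}, this is $\lesssim e^{-\sqrt2x}$, and the first sum is $\tilde O(T^{-3/8})$. The second sum is at most $\theta_1+\theta_2$, where
\[
\theta_1=\bE\sum_{v:\sigma_v\le s}I_v(t),\qquad \theta_2=\sum_u\bE\sum_{v\ne v'\in\cL_u}I_v(s)I_{v'}(t).
\]
By independence given $\cF_\cL$ and Lemma~\ref{lem:line}, $\iint_{J^2}\theta_2\lesssim\sum_u\bE N_u^2\lessapprox T$.

By \eqref{eq:Q} and \eqref{eq:Iv}, $\theta_1\lessapprox t^{3/2}\,\bQ[g(t-\sigma);\sigma\le s]$. The part where $\sigma\le t/2$ is $\lessapprox W_R$. For $r\in[2R,T]$, we bound $\bQ(r<\sigma\le r+1)$ as follows. The path stays above $-4\log T$ until time $r$, and then gets below $4\log T$ within one unit of time. Let $y$ be its height above $-4\log T$ at time $r$. By \eqref{eq:killed},
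\[
\bQ(r<\sigma\le r+1)\lesssim\frac{Z_R+4W_R\log T}{r^{3/2}}\int_0^\infty y\,e^{-(y-8\log T)_+^2/2}\,dy\lessapprox r^{-3/2}.
\]
Summing over unit intervals that cover $(t/2,s]$, we conclude that
\[
\theta(s,t)\lessapprox T^{-3/8}+(1+t-s)^{-1/2}+\theta_2(s,t).
\]
Hence $(\theta\wedge1)^2\lessapprox T^{-3/4}+(1+t-s)^{-1}+\theta_2$, which integrates to $\tilde O(T^{5/4})$. If $\theta>T^{-\delta}$ with $\delta<3/8$, then either $t-s\lessapprox T^{2\delta}$ or $T^{-\delta}\lessapprox\theta_2$. These two sets have areas $\tilde O(T^{1+2\delta})$ and $\tilde O(T^{1+\delta})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Let $\varrho$ be the first time from $s$ on at which $\hM=a$. No local time at $a$ accumulates during $[s,\varrho]$. Put
\[
\chi(y)=\Big(1-\frac{y-a}\varepsilon\Big)\one_{(a,a+\varepsilon]}(y),\qquad \Psi(y)=\int_{-\infty}^y\chi\ \in[0,\tfrac12].
\]
For $r\ge\varrho$, let $\Omega_r$ be the time that $\hM$ spends in $(a,a+\varepsilon]$ during $[\varrho,r]$. Let $Y_r=-\int_\varrho^r\chi(\hM)\,d\beta$, so that $\langle Y\rangle_r\le\Omega_r$. The It\^o--Tanaka formula gives
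\[
\Psi(\hM_r)=-Y_r+\int_\varrho^r\chi(\hM)\,(d\Xi-dm)+\frac12L_{s,r}(a)-\frac{\Omega_r}{2\varepsilon}.
\]
Since $\Xi$ is nondecreasing and $m'\le\sqrt2$,
\[
L_{s,r}(a)\le1+2Y_r+\big(2\sqrt2+\varepsilon^{-1}\big)\Omega_r\le1+2(Y_r-\langle Y\rangle_r)+c_\varepsilon\Omega_r .
\]
Thus $\eta_{s,t}(a)\le(1+2Y^*)\one\{\varrho<t\}$, where $Y^*=\sup_{r\ge\varrho}(Y_r-\langle Y\rangle_r)$. The maximal inequality for the martingale $\exp(2Y-2\langle Y\rangle)$ gives $\P(Y^*>y\mid\cF_\varrho)\le e^{-2y}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Call an event \emph{rare} if its probability is $o(y^{-3/2})$. Fix $\varepsilon\in(0,1)$ and $A>2$, and put
\[
\zeta=y^{3/2},\qquad r=y^{1/4},\qquad t_1=y^{99/100},\qquad t_2=y^{101/100}.
\]
In this proof, $u$ ranges over $\cN_r$ and $V_u=V_u(r)$. Let $\mathcal B\in\cF_r$ be the event that all the paths $V_u(\cdot)$ stay above $-2\log y$ up to time $r$. Its complement is rare by \eqref{eq:N}. By \eqref{eq:m1} and \eqref{eq:survival},
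\begin{equation}\label{eq:EW}
\E[W_r;\mathcal B]\le2y^{-1/8}\log y .
\end{equation}
Let $E=\mathcal B\cap\{W_r\le\zeta y^{-1/10}\}\cap\{\max_uV_u\le4r\}$. By \eqref{eq:EW} and a first moment bound, $E^c$ is rare. We compare both $Z_\infty$ and $\tau(h)$ with functions of $Z_r$.

\medskip\noindent\textbf{The martingale limit.} In $Z_\infty=\sum_ue^{-\sqrt2V_u}Z_\infty^u$, discard the terms larger than $\zeta$. We condition on $\cF_r$ and use \eqref{eq:Ztail}. Some term is discarded with probability $O(W_r/\zeta)$, and the remaining sum has variance $O(\zeta W_r)$. On $E$ we have $\zeta e^{\sqrt2V_u}\ge\zeta/W_r\ge1$, so its mean is $Z_r+O(W_r\log y)=Z_r+o(\zeta)$. By Chebyshev's inequality and \eqref{eq:EW},
\begin{equation}\label{eq:rare1}
\{|Z_\infty-Z_r|>\varepsilon\zeta\}\quad\text{is rare.}
\end{equation}

\medskip\noindent\textbf{Concentration of the occupation time.} Let $\tau_*$ be the contribution of $[t_1,t_2]$ to $\tau(h)$. The contribution of $[0,t_1]$ is $o(y)$. By \eqref{eq:wbound}, that of $[t_2,\infty)$ has mean $o(y^{-1/2})$. So $\{\tau(h)-\tau_*>\varepsilon y\}$ is rare.

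Let $\bar\tau(z)$ be the contribution of $[0,t_2]$ to $\tau(z)$. For $z\le0$, \eqref{eq:wbound} gives
\[
\E\bar\tau(z)^2\le2\int_0^{t_2}s\,\P(M_s>\sqrt2s+z)\,ds\lesssim e^{-\sqrt2z}\sqrt{t_2}\,\log y .
\]
For $z>0$, $\bar\tau(z)$ is at most a sum of $N(z)$ independent copies of $\bar\tau(0)$. By \eqref{eq:N}, the same final bound holds. Deleting the family of $u$ changes $\tau_*$ by at most a copy of $\bar\tau(V_u+h)$. The Efron--Stein inequality therefore gives
\[
\operatorname{Var}(\tau_*\mid\cF_r)\lesssim W_r\sqrt{t_2}\,\log y .
\]
By \eqref{eq:EW}, its expectation on $\mathcal B$ is $o(y^{1/2})$. Hence
\begin{equation}\label{eq:rare2}
\big\{|\tau(h)-\E[\tau_*\mid\cF_r]|>2\varepsilon y\big\}\quad\text{is rare.}
\end{equation}

\medskip\noindent\textbf{The conditional mean.} Work on $E\cap\{Z_r\le A\zeta\}$, and let $t\in[t_1,t_2]$. Let $\alpha_u(t)$ be the probability, given $\cF_r$, that $u$ has a descendant above $\sqrt2t+h$ at time $t$. Since $-2\log y\le V_u\le4r$ and $r^3/t_1\to0$, Lemma~\ref{lem:kpp} gives
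\[
\alpha_u(t)=e^{-\sqrt2(V_u+h)}w(t-r,V_u+h)=t^{-3/2}e^{-\sqrt2(V_u+h)}\big(C_\star V_u+O(\log y)\big).
\]
In particular, $\max_u\alpha_u(t)\lesssim t_1^{-3/2}(1+W_r\log y)\to0$. Also $Z_r\ge-2W_r\log y=-o(\zeta)$. Thus, uniformly in $t$,
\[
\P(M_t\le\sqrt2t+h\mid\cF_r)=\exp\Big(-C_\star e^{-\sqrt2h}\,t^{-3/2}\big((Z_r)_++o(\zeta)\big)\Big).
\]
For $z\ge0$, define
\[
\Phi(z)=\int_0^\infty\Big(1-\exp\big(-C_\star e^{-\sqrt2h}z\,t^{-3/2}\big)\Big)dt=c(h)\,\Gamma(\tfrac13)(C_\star z)^{2/3}.
\]
If $z=O(\zeta)$, the part of this integral outside $[t_1,t_2]$ is $o(y)$. As $\Phi$ is $\frac23$-H\"older, we get $\E[\tau_*\mid\cF_r]=\Phi((Z_r)_+)+o(y)$.

Combine this with \eqref{eq:rare1} and \eqref{eq:rare2}. On $\{Z_\infty\le(A-1)\zeta\}$, outside a rare event,
\[
|\tau(h)-c(h)\Theta|=|\tau(h)-\Phi(Z_\infty)|\le\big(2\varepsilon+C\varepsilon^{2/3}+o(1)\big)y,
\]
where $C$ depends only on $h$. For small $\varepsilon$ and large $y$, this is less than $y$. By \eqref{eq:Ztail},
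\[
\limsup_{y\to\infty}y^{3/2}\,\P(|\tau(h)-c(h)\Theta|>y)\le\frac1{A-1}.
\]
Let $A\to\infty$.
\end{proof}

\section{Discussion and related works}\label{sec:disc}

\noindent\textbf{The lower envelope.} For a branching random walk in the boundary case, Hu \cite{Hu} studied how far the minimum can exceed $\frac32\log n$. The published article gives the order $\log\log\log n$. A revised arXiv version gives $\log\log n$, and keeps the triple logarithm only along geometric sequences. Theorem~\ref{thm:envelope} agrees with the revised statement. For BBM, it also identifies the constant-order term, and it gives a limit for the running minimum.

This matters for the functional ergodic theorem. The left-tail argument of \cite{Flath} quotes the triple logarithm, in the form $\hM_t\ge-C\log\log\log t$ for large $t$. By Theorem~\ref{thm:envelope}, that bound fails almost surely. The statement of \cite[Theorem~1.2]{Flath}, with integrals starting at time $1$, remains true as a special case of Theorem~\ref{thm:birkhoff}. From \cite{ABK,Flath} we use only Theorem~\ref{thm:ABK}, whose proof does not involve this bound.

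\medskip\noindent\textbf{Stable laws at the front.} The idea that fluctuations of the front are driven by rare particles far ahead of it comes from Brunet, Derrida, Mueller and Munier \cite{BDMM,MM}. Maillard and Pain \cite{MP} made it rigorous for $Z_\infty-Z_t$, by stopping particles at a barrier and using the tail of $Z_\infty$. Section~\ref{sec:stable} follows the same idea. Their fluctuations are $1$-stable and of order $t^{-1/2}$.

The exponents in Theorem~\ref{thm:stable} differ for the following reason. The first-passage line has of order $T$ particles, so the largest of their martingale limits is of order $T$. By Lemma~\ref{lem:cluster}, a family with a large limit $z$ stays at the front for a time of order $z^{2/3}$. The resulting error $T^{-1/3}$ dominates the one caused by the convergence of the derivative martingale.

\medskip\noindent\textbf{Functionals of several particles.} An ergodic theorem for the whole extremal process, in the sense of weak convergence, is given in \cite{ABK2}; see also the discussion in \cite{Flath}. We do not prove an analogue of Theorem~\ref{thm:birkhoff} in that setting. The first-passage line is still available there, but Lemma~\ref{lem:loc} is specific to one-dimensional observables.

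\begin{thebibliography}{99}

\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler. An ergodic theorem for the frontier of branching Brownian motion. \emph{Electron. J. Probab.} 18 (2013). arXiv:1201.1701.

\bibitem{ABK2} L.-P. Arguin, A. Bovier and N. Kistler. An ergodic theorem for the extremal process of branching Brownian motion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015). arXiv:1209.6027.

\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013).

\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida. A new approach to computing the asymptotics of the position of Fisher--KPP fronts. arXiv:1802.03262.

\bibitem{Bramson} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983).

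\bibitem{Brunet} \'E. Brunet. Ahead of the Fisher--KPP front. arXiv:2302.09968.

\bibitem{BDMM} \'E. Brunet, B. Derrida, A. H. Mueller and S. Munier. Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. \emph{Phys. Rev. E} 73 (2006).

\bibitem{Chataignier} L. Chataignier. Upper moderate deviation probabilities for the maximum of branching Brownian motion. arXiv:2505.11363.

\bibitem{Chauvin} B. Chauvin. Product martingales and stopping lines for branching Brownian motion. \emph{Ann. Probab.} 19 (1991).

\bibitem{Flath} G. Flath. A simpler path to ergodic theorems for the frontier of branching Brownian motion. arXiv:2511.15647.

\bibitem{HR} S. C. Harris and M. I. Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{Hu} Y. Hu. How big is the minimum of a branching random walk? \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 233--260. Revised version: arXiv:1305.6448.

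\bibitem{LS} S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{MP} P. Maillard and M. Pain. 1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale. \emph{Ann. Probab.} 47 (2019). arXiv:1806.05152.

\bibitem{MM} A. H. Mueller and S. Munier. Phenomenological picture of fluctuations in branching random walks. \emph{Phys. Rev. E} 90 (2014), 042143.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Refined long time asymptotics for Fisher--KPP fronts. arXiv:1607.08802.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\end{thebibliography}

\end{document}
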